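# Rulings of Legendrian links and the quantum tropical vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graber, Hu and Zaslow attach to a lattice polygon a Legendrian link over the two-torus. They conjecture that its ruling polynomial is the Block–Göttsche count of rational tropical curves with fixed ends. We prove the conjecture for every polygon. We extend both sides to arbitrary orderings of the edges and reduce them to the same sum over trees, using the affine Hecke algebra for rulings and scattering diagrams for tropical curves. It follows that the refined tropical count gives the number of points, over finite fields, of the relative compactified Jacobian of spectral curves.

## 1. Introduction

Let $\triangle$ be a convex lattice polygon with $m$ lattice points on its boundary and $g_\triangle$ in its interior. The curves with Newton polygon $\triangle$ which meet the toric boundary in $m$ fixed generic points form an affine space of dimension $g_\triangle$. Their compactified Jacobians form a variety $\mathcal M_\triangle$, the phase space of the Goncharov–Kenyon integrable system [GK]. Mirror symmetry identifies $\mathcal M_\triangle$ with a moduli space of constructible sheaves on a two-torus, microsupported on a Legendrian link [TWZ].

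Finitely many of the curves are rational, and their number has been refined to a polynomial on each side of the mirror.

### 1.1 Refined tropical invariants

Block and Göttsche [BG] count tropical curves with a multiplicity depending on a variable $q$. For rational curves with fixed ends this gives a Laurent polynomial $N_\triangle(q)$. It is related to real curves by Mikhalkin [M] and to higher genus log Gromov–Witten invariants by Bousseau [B1], and it satisfies a recursion of Blomme [Bl]. It also appears in the quantum version [FS, B2] of the tropical vertex of Gross–Pandharipande–Siebert [GPS]. Nicaise, Payne and Schroeter [NPS] proposed to interpret the refined multiplicities as $\chi_y$-genera.

### 1.2 Ruling polynomials

Rulings of Legendrian links were introduced by Chekanov–Pushkar [CP] and Fuchs [F]. They satisfy skein relations [R], and they stratify moduli of augmentations and of sheaves [HR, STZ].

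Recently Graber, Hu and Zaslow [GHZ] defined rulings for the link of $\triangle$. Each ruling has a genus, and the ruling polynomial is $R_\triangle(z)=\sum_\rho z^{2\,\mathrm{genus}(\rho)}$. With $z=q^{1/2}-q^{-1/2}$, they prove that
$$\chi_{-q}(\mathcal M_\triangle)=q^{g_\triangle}R_\triangle(z)\tag{1.1}$$
and that $R_\triangle(0)=N_\triangle(1)$. They conjecture that $R_\triangle(z)=N_\triangle(q)$ [GHZ, §1].

### 1.3 Main results

**Theorem 1.1** (Theorem 4.6). *For every convex lattice polygon, $R_\triangle(q^{1/2}-q^{-1/2})=N_\triangle(q)$.*

By [B1], the numbers of rulings of each genus therefore determine the log Gromov–Witten invariants with a lambda class in all genera.

**Theorem 1.2** (Theorem 5.1). *For generic boundary points, $\mathcal M_\triangle$ has $q^{g_\triangle}N_\triangle(q)$ points over $\mathbb F_q$. Over $\mathbb C$ this polynomial is its $E$-polynomial, and hence its $\chi_{-q}$-genus.*

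We work with the explicit definition of rulings in Section 2.1. Theorem 1.2 and (1.1) show that the resulting polynomial is the one of [GHZ], independently of conventions. Along the way we obtain a closed formula for it (Theorem 3.4 together with Lemma 3.3).

Several ingredients of the proof have known models. Lemma 3.3 is the simplest commutation relation of the skein algebra of the torus [MS] and of the elliptic Hall algebra [BS]. Logarithmic derivatives of intertwining operators arise from truncated traces in Arthur's work [A], and they produce sums over trees in Yu's [Y]. The maps of Section 4 are dressing transformations in the sense of [S]. No result of these papers is used below.

### 1.4 Plan of the paper

Section 2 contains the definitions. In Section 3 we compute rulings in terms of trees. In Section 4 we do the same for scattering diagrams and prove Theorem 1.1. Theorem 1.2 is proved in Section 5.

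## 2. Preliminaries

**Notation 2.1.** Put $\mathbb K=\mathbb Q(q^{1/2})$, $\{k\}=q^{k/2}-q^{-k/2}$ and $z=\{1\}$. We write $u\wedge u'$ for the determinant on $\mathbb Z^2$. A *letter* is a primitive vector $(n,d)$ with $n>0$. It has *width* $n$ and *slope* $d/n$. A *word* is a finite sequence of letters.

Let $v_1,\dots,v_m$ be the primitive inner normals of $\triangle$, each repeated according to the lattice length of its edge. We choose coordinates in which none of them is vertical. The word $\mathbf a_\triangle$ lists the $v_i$ which are letters, by non-increasing slope. The word $\mathbf b_\triangle$ lists the negatives of the others, by non-decreasing slope. The two words have the same sum.

### 2.1 Rulings

A *diagram* over an interval $I$ consists of A-strands and B-strands in $I\times\mathbb R/\mathbb Z$, which are graphs over $I$ in general position. A *crossing* is an intersection of two strands of the same type, and at each crossing one strand is declared to pass over the other. A crossing is *positive* if the over-strand has the larger slope (type A) or the smaller slope (type B). A diagram over the circle is *closed*, and its components are called *curves*.

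A *pairing* over $x\in I$ is a $\mathbb Z$-equivariant bijection $a\mapsto b$ from the lifts to $\mathbb R$ of the A-points over $x$ to the lifts of the B-points. An orbit of pairs $(a,b)$ is an *eye*, of *height* $a-b$. The *degree* of the pairing is the sum of the heights.

**Definition 2.2.** A *ruling* is a family of pairings which follows the strands away from the crossings. At a crossing, the two eyes involved either *pass*, following their strands, or *switch*, exchanging them. A switch is permitted only if the higher eye moves from the over-strand to the under-strand.

The *weight* of a ruling is the product over its switches of $z$ at positive crossings and $-z$ at the others. A ruling of a closed diagram is *connected* if its eyes connect all the curves.

At a positive crossing, a switch is permitted exactly when the pairing preserves the vertical order of the two strands. This is the normality condition.

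A *front of type* $(\mathbf a|\mathbf b)$ is a closed diagram whose A-curves are embedded and have the letters of $\mathbf a$ as homology classes, with earlier letters passing over later ones. Its B-curves are described in the same way by $\mathbf b$. Let $\tau(\mathbf a|\mathbf b)$ be the total weight of its connected rulings of a fixed degree. We set $\tau=0$ if the words have different sums. Lemmas 3.1 and 3.2 show that $\tau$ is well defined.

The link of $\triangle$ is given by the front of type $(\mathbf a_\triangle|\mathbf b_\triangle)$ made of geodesics. All its crossings are positive. The eyes of a connected ruling $\rho$ sweep out annuli, which we join by a band at each of the $\mathrm{sw}(\rho)$ switches. The resulting surface has $m$ boundary components, so $2\,\mathrm{genus}(\rho)=\mathrm{sw}(\rho)-m+2$. Thus
$$R_\triangle(z)=z^{2-m}\,\tau(\mathbf a_\triangle|\mathbf b_\triangle).\tag{2.1}$$

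### 2.2 Scattering diagrams

Consider rational tropical curves with ends in the directions $-v_1,\dots,-v_m$, of which $m-1$ lie on fixed generic lines. A vertex with adjacent weighted edge vectors $u,u'$ has multiplicity $\{|u\wedge u'|\}/z$. The invariant $N_\triangle(q)$ is the sum over these curves of the product of the multiplicities.

Let $\mathfrak m$ be the maximal ideal of a $\mathbb K$-algebra generated by finitely many variables of square zero. Let $\mathbb V$ be the group of the nilpotent Lie algebra
$$\bigoplus_{u\in\mathbb Z^2\setminus0}\mathfrak m\,P_u,\qquad [P_u,P_{u'}]=\{u\wedge u'\}P_{u+u'}.$$

**Proposition 2.3** ([GPS, FS, B2]). *Fix an index $r$ and set $t_r=0$. Place $\exp(t_iP_{v_i})$ in the direction $-v_i$. There are unique elements $f_u\in\mathfrak m$ such that, after placing $\exp(-f_uP_u)$ in the direction $u$, the counterclockwise product of all the factors is $1$. The coefficient of $\prod_{i\ne r}t_i$ in $f_{-v_r}$ is $z^{m-2}N_\triangle(q)$.*

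We recall the reason. Uniqueness holds order by order in $\mathfrak m$. Translate the lines $\mathbb Rv_i$ generically. Two walls $cP_u$ and $c'P_{u'}$ which cross emit the single ray $\{|u\wedge u'|\}cc'P_{u+u'}$. Hence the rays of the consistent diagram correspond to rational tropical curves, and the product above is the product along a large circle.

## 3. Rulings and the affine Hecke algebra

The computation of $\tau$ has three steps.

**Step 1.** We show that $\tau$ is well defined and reduce it to letters of width one.

**Step 2.** We establish three properties of $\tau$ in width one, which are shared by an explicit sum over trees.

**Step 3.** We show that these properties have a unique solution.

### 3.1 Reduction to width one

Number the points of a diagram with $n$ strands of each type. Pairings then become elements $w$ of the extended affine Weyl group of $GL_n$. The *transfer matrix* of the diagram records the total weight of the rulings with given initial and final pairings.

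A positive A-crossing acts by $w\mapsto sw+zw$ if $sw>w$, and by $w\mapsto sw$ otherwise. A negative crossing acts by the inverse. This is left multiplication by $T_s^{\pm1}$ in the affine Hecke algebra, with $T_s^2=1+zT_s$, written in the basis $(T_{w^{-1}})^{-1}$. The B-strands act by right multiplication. So the transfer matrix depends only on the isotopy classes of the two affine braids.

Now label the strands, and let the *connected transfer matrix* count the rulings whose eyes connect all the labels. Given a partition of the labels, the rulings whose eyes stay within the blocks are the tuples of rulings of the corresponding subdiagrams. They are counted by a tensor product of transfer matrices. Möbius inversion gives the following principle.

$(\dagger)$ *A linear relation between diagrams which holds in all these tensor products holds for the connected transfer matrices.*

**Lemma 3.1.** *Suppose that the curves of each type in a closed diagram are divided into ordered layers, with earlier layers passing over later ones. There is a constant $C$ with the following property. If the eyes of a ruling split at one point into an upper and a lower group, separated in height by more than $C$, then no upper eye switches with a lower eye at a crossing of two different layers.*

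*In particular, a front has finitely many connected rulings of each degree.*

*Proof.* Heights change by a bounded amount over one period. So for large $C$ the upper eyes stay above the lower ones, and they return to the same set of strands. The sum of the layer indices of their strands increases at each switch of the stated kind and is otherwise constant. Hence there is no such switch.

For a front, take each curve as a layer. The strands of the upper eyes then form a union of curves, and the ruling is disconnected. Thus the gaps between heights in a connected ruling are bounded. ∎

**Lemma 3.2.** *The number $\tau(\mathbf a|\mathbf b)$ depends neither on the front nor on the degree.*

*Proof.* Any curve of a front can be straightened linearly to a geodesic, through embedded curves. So two fronts of the same type are joined by a homotopy of fronts. Break it into steps, each supported over a proper arc of the circle. Cutting the circle outside that arc, $(\dagger)$ shows that the step preserves the connected transfer matrix, and hence $\tau$.

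Translating an A-curve of width $n_1$ upwards by $1/n_1$ is a loop of fronts which raises the degree by one. ∎

**Lemma 3.3.** *Let $v',v''$ be letters with $v'\wedge v''=1$, and let $v=v'+v''$. Then*
$$\begin{aligned}z\,\tau(\cdots v\cdots|\mathbf b)&=\tau(\cdots v''v'\cdots|\mathbf b)-\tau(\cdots v'v''\cdots|\mathbf b),\\ z\,\tau(\mathbf a|\cdots v\cdots)&=\tau(\mathbf a|\cdots v'v''\cdots)-\tau(\mathbf a|\cdots v''v'\cdots).\end{aligned}$$

*Proof.* Geodesics of classes $v'$ and $v''$ cross once. The two fronts on the right differ only at this crossing, which is positive in the first. The rulings which pass there cancel.

In any configuration, exactly one of the two fronts permits a switch. So the remaining rulings contribute $z$ times the rulings of the smoothed diagram, which is a front containing $v$. A switch connects the two curves, so connected rulings correspond. ∎

Every letter of width at least two is such a sum $v'+v''$. Hence $\tau$ is determined by its values in width one.

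### 3.2 Words of width one

For $\lambda,\mu\in\mathbb Z^n$, write $\tau(X^\lambda|X^{-\mu})$ for the value on the words $((1,\lambda_i))_i$ and $((1,\mu_j))_j$. Extend this to a bilinear form on $\mathbb K[X_1^{\pm1},\dots,X_n^{\pm1}]$.

**Theorem 3.4.** *We have $\tau=F$, where*
$$F(X^\lambda|X^{-\mu})=\sum_{\sigma\in S_n}\ \sum_{\Gamma,\,(k_e)}\ \prod_{e}\{k_e\}^2 .$$
*Here $\Gamma$ is a tree on $\{1,\dots,n\}$ each of whose edges $e=(i<i')$ satisfies $\sigma(i)<\sigma(i')$. The $k_e$ are positive integers such that, in the standard basis of $\mathbb Z^n$,*
$$\sum_i(\lambda_i-\mu_{\sigma(i)})\varepsilon_i=\sum_{e=(i<i')}k_e(\varepsilon_i-\varepsilon_{i'}).$$

Before the proof we introduce three properties. Put
$$Q(y)=q+q^{-1}-y-y^{-1},\qquad G(y)=\sum_{k\ge1}\{k\}^2y^k=\frac{qy}{1-qy}+\frac{q^{-1}y}{1-q^{-1}y}-\frac{2y}{1-y}.$$
As a rational function, $G(y^{-1})=-G(y)$. For a family $\Phi$ of bilinear forms, one for each $n$, consider the following conditions.

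**(P1)** $\Phi(hf|f')=\Phi(f|hf')$ for every symmetric $h$.

**(P2)** If $\Phi(X^\lambda|X^{-\mu})\neq0$, then $\sum\lambda_i=\sum\mu_j$, and for $0<k<n$,
$$\lambda_1+\dots+\lambda_k>\min_{|J|=k}\sum_{j\in J}\mu_j,\qquad \mu_1+\dots+\mu_k<\max_{|I|=k}\sum_{i\in I}\lambda_i .$$

**(P3)** Let $s_i$ exchange $X_i$ and $X_{i+1}$, and put $y=X_{i+1}/X_i$. If $f=Q(y)(p-s_ip)$, then
$$\Phi(f|f')=\tfrac12\,\Phi^{(2)}(G(y)f\,|\,f').$$

In (P3), $G(y)f$ is an $s_i$-invariant Laurent polynomial. The form $\Phi^{(2)}$ is defined by
$$\Phi^{(2)}(X^\lambda|X^{-\mu})=\sum_{I,J}\Phi(X^{\lambda_I}|X^{-\mu_J})\,\Phi(X^{\lambda_{I^c}}|X^{-\mu_{J^c}}),$$
where $|I|=|J|$, $i\in I$ and $i+1\notin I$. It is $s_i$-invariant in its first argument.

**Lemma 3.5.** *The family $F$ satisfies (P1)–(P3).*

*Proof.* The number $F(f|f')$ is the constant term of
$$\sum_{\sigma,\Gamma}f(X)\,f'(X_{\sigma^{-1}(1)},\dots,X_{\sigma^{-1}(n)})\prod_{(i<i')\in\Gamma}G(X_{i'}/X_i).$$
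This gives (P1). For (P2), sum the defining relation over $\{1,\dots,k\}$ and over $\sigma^{-1}\{1,\dots,k\}$. In both cases, each edge joining the set to its complement contributes positively, and there is at least one such edge.

For (P3), relabelling by $s_i$ cancels in pairs the trees which do not contain the edge $(i,i+1)$. The other trees give the factor $G(y)f$ and a forest with two trees, subject to $\sigma(i)<\sigma(i+1)$. Since $G(y)f$ is $s_i$-invariant, dropping this inequality doubles the sum. ∎

**Lemma 3.6.** *The family $\tau$ satisfies (P1)–(P3).*

*Proof.* Over a base point, place all the strands near $0$, with the A-strands in the order $1,\dots,n$ upwards. Let $X_i$ be the diagram in which the $i$-th A-strand winds once upwards, passing over the later strands and under the earlier ones. Define $Y_j$ in the same way for the B-strands. Then $\tau(X^\lambda|X^{-\mu})$ is the trace, in one degree, of the connected transfer matrix of $X^\lambda Y^\mu$.

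*(P1).* The $X_i$ are Bernstein elements, so symmetric Laurent polynomials in them are central [L]. These central elements do not depend on the order of the layers, because different orders give conjugate families. Reflection in a horizontal line shows that the $Y_j^{-1}$ act on the other side by a family of the same kind. Hence $\sum X_i^k=\sum Y_j^{-k}$ as operators. This relation is additive over blocks, so $(\dagger)$ applies. Finally, the power sums with $k\in\mathbb Z$ generate the symmetric Laurent polynomials.

*(P2).* Use geodesics. Let $H(x)$ be the total height of the eyes on the first $k$ A-curves, and let $J(x)$ be the set of their B-curves. Then $H'=\sum_{i\le k}\lambda_i-\sum_{j\in J(x)}\mu_j$. Moreover, $H$ jumps down at each switch between one of these A-curves and a later one.

Suppose that the first inequality fails. Since $H$ is periodic, it has no jumps and $\sum_{J(x)}\mu_j$ is constant. Crossing geodesics have different slopes, so $J(x)$ is constant too, and the ruling is disconnected. The second inequality follows in the same way from the first $k$ B-curves.

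*(P3).* By linearity, fix a monomial in the other variables and a monomial $f'$. They define a diagram $\mathcal B$, and we take $p$ to be a Laurent polynomial in $X_i,X_{i+1}$.

Let $T$ be the positive crossing of the strands $i,i+1$. Let $\pi$ be the diagram in which the upper of the two travels once upwards around the circle and arrives just below the other. Both commute with $\mathcal B$. Reading products from right to left, we have
$$X_i=\pi T,\qquad X_{i+1}=T^{-1}\pi,\qquad Tp-(s_ip)T=z\,\frac{p-s_ip}{1-y}.$$
Thus $\phi=T(1-y)-z$ satisfies $\phi p=(s_ip)\phi$ and $\phi^2=Q(y)$. With $c=p\phi$ we get
$$f=c\phi-\phi c .$$

Give the two strands the same label. Round the heights over the base point to integers and fix the degree $0$. Let $\chi$ be the indicator function of the finitely many pairings whose positive heights add up to at most $L$. Let $\mathrm{tr}_L(f)$ be the sum of the diagonal entries of the connected transfer matrix of $\mathcal Bf$, weighted by $\chi$. We compute it in two ways, for large $L$.

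First expand $f$ in monomials. A contributing ruling is either connected in the original sense, or has two components separating $i$ from $i+1$. In the second case the components have degrees $D$ and $-D$ with $|D|\le L$. By Lemma 3.2 and the antisymmetry of $f$,
$$\mathrm{tr}_L(f)=\tau(f|f')+(2L+1)\,\tau^{(2)}(f|f')=\tau(f|f').\tag{3.1}$$

Now use the commutator. By $(\dagger)$ we may replace $\mathcal B\phi c$ by $\phi\mathcal Bc$. Hence $\mathrm{tr}_L(f)$ is the sum over connected closed rulings
$$w\xrightarrow{\ \phi\ }w'\xrightarrow{\ \mathcal Bc\ }w$$
of their weights times $\chi(w)-\chi(w')$. If this factor is nonzero, the heights have a large gap. Apply Lemma 3.1, with the strands $i,i+1$ forming one layer. Connectedness forces exactly two groups of eyes, each occupying one of these two strands. Every other curve belongs entirely to one group.

Let $e_1$ and $e_2$ be the states in which the upper group occupies the lower and the upper of the two strands, respectively. Let $U$ and $V$ wind this strand once in the upper and in the lower subdiagram. The diagrams $T$ and $\pi$ act through the representation $I$ given by
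$$Te_1=e_2+ze_1,\qquad Te_2=e_1,\qquad \pi e_1=Ve_2,\qquad \pi e_2=Ue_1 .$$
A term of $I(\phi)$ of degree $k$ in $U$ changes the degree $D$ of the upper group to $D+k$. The sum of $\chi(w)-\chi(w')$ over $D$ is then $k$. By Lemma 3.2 every $D$ contributes the same product of two values of $\tau$. Therefore, with $\partial=U\partial/\partial U$,
$$\mathrm{tr}_L(f)=\tau^{(2)}\big(\Theta(X_i,X_{i+1})\,\big|\,f'\big),\qquad\Theta(U,V)=\mathrm{tr}\big(I(c)\,\partial I(\phi)\big).\tag{3.2}$$

Put $y_0=V/U$. The pair $(X_i,X_{i+1})$ has eigenvalues $(U,V)$ on $\tilde e_1=e_1+\frac{zy_0}{1-y_0}e_2$, and $(V,U)$ on $e_2$. Moreover,
$$\phi e_2=(1-y_0^{-1})\tilde e_1,\qquad \phi\tilde e_1=\frac{Q(y_0)}{1-y_0^{-1}}\,e_2 .$$
We may compute $\Theta$ in this basis. Indeed, the change of basis alters it by the trace of a strictly triangular matrix times the diagonal matrix $I(f)$. We find
$$\Theta=Q(y_0)\Big[p(U,V)\Big(G(y_0)+\frac{y_0}{1-y_0}\Big)+\frac{p(V,U)}{1-y_0}\Big].$$
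It follows that $\Theta(U,V)+\Theta(V,U)=G(y_0)f(U,V)$. Since $\tau^{(2)}$ is $s_i$-invariant, (3.1) and (3.2) give (P3). ∎

*Proof of Theorem 3.4.* The case $n=1$ is clear. By induction, $\Delta=\tau-F$ satisfies (P1) and (P2), and it satisfies (P3) with zero on the right.

Let $\mathbf Q=\prod_{i<j}Q(X_j/X_i)$, which is symmetric. Then $\Delta(\mathbf Qp|f')$ is invariant under permutations of the variables of $p$. Writing $\bar p$ for the average of $p$ over $S_n$, property (P1) gives
$$\Delta(\mathbf Qp|f')=\ell(\bar pf'),\qquad\text{where }\ \ell(f')=\Delta(\mathbf Q|f').$$

We claim that $\ell=0$. If $\lambda$ is increasing and $\mu$ is decreasing, then $\Delta(X^\lambda|X^{-\mu})=0$. For otherwise (P2), with $k=1$ and $k=n-1$, would give both $\lambda_1>\mu_n$ and $\mu_n>\lambda_1$.

Fix $\nu\in\mathbb Z^n$ and put $\delta=(1,\dots,n)$ and $\bar\delta=(n,\dots,1)$. For large $N$ we obtain
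$$0=\Delta(\mathbf QX^{N\delta}|X^{-\nu-N\bar\delta})=\frac1{n!}\sum_{\sigma}\ell\big(X^{-\nu-N(\bar\delta-\sigma\delta)}\big).$$
If $\sigma\delta\ne\bar\delta$, some partial sum of $\bar\delta-\sigma\delta$ is positive, and the term vanishes by the second inequality of (P2). So $\ell(X^{-\nu})=0$, which proves the claim.

Finally, fix a monomial $f'$ and suppose that $\Delta(X^\lambda|f')\ne0$ for some $\lambda$. By (P2), we can choose $\lambda$ so that the sum of its partial sums is minimal. Exactly one exponent $\kappa$ of $\mathbf Q$ maximises this quantity, and its coefficient is $\pm1$. Then
$$0=\Delta(\mathbf QX^{\lambda-\kappa}|f')=\pm\Delta(X^\lambda|f'),$$
a contradiction. ∎

## 4. Scattering diagrams for arbitrary words

We now extend Proposition 2.3 to arbitrary words, in such a way that Lemma 3.3 and Theorem 3.4 remain true.

**Notation 4.1.** Order the directions counterclockwise, starting from the upward vertical. Let $\mathfrak b_-$ be the subalgebra given by the first half of the directions, namely the upward vertical and the open left half-plane. Let $\mathfrak b_+$ be given by the second half. We write $B_\pm$ for the groups, and $\alpha=\alpha^-+\alpha^+$ for the decomposition of a Lie algebra element.

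Every $g\in\mathbb V$ is uniquely an ordered product of *ray factors*, one for each direction. For a letter $v$, let $A_v(g)$ be the product of the ray factors up to and including the direction $-v$. Let $\mathsf p_v(g)$ be minus the coefficient of $P_{-v}$ in the logarithm of the last of them.

For $t\in\mathfrak m$ with $t^2=0$, define
$$\Psi^t_v(g)=\exp(t\alpha^+)\,g,\qquad \alpha=\mathrm{Ad}(A_v(g))P_v .$$
We will use two observations.

**(i)** The vectors $u$ occurring in $\alpha-P_v$ satisfy $v\wedge u>0$. So the directions of $\alpha^-$ strictly precede $-v$.

**(ii)** If all the ray factors of $C$ come after $-v$, then so do those of $e^{tP_v}C$. Indeed, only the factors in the half-plane $(-v,v]$ need to be reordered, and this half-plane defines a subgroup.

Writing $g=AC$ with $A=A_v(g)$, we get
$$\Psi_v^t(g)=e^{-t\alpha^-}A\,e^{tP_v}C,\qquad A_v(\Psi_v^tg)=e^{-t\alpha^-}A.\tag{4.1}$$

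**Definition 4.2.** Let $\mathbf a=(a_1,\dots,a_k)$ and $\mathbf b=(b_1,\dots,b_l)$ be words with the same sum, and take variables $t_i,t'_j$ of square zero. Let $\iota$ be the automorphism $P_u\mapsto P_{-u}$, and put
$$\Psi_{\mathbf a}=\Psi^{t_k}_{a_k}\cdots\Psi^{t_1}_{a_1},\qquad \Psi'_{\mathbf b}=\iota\,\Psi^{t'_1}_{b_1}\cdots\Psi^{t'_l}_{b_l}\,\iota .$$
Order by order in $\mathfrak m$, there is a unique pair $(g_0,g_0')\in B_-\times B_+$ such that
$$\Psi_{\mathbf a}(g_0)\,\Psi'_{\mathbf b}(g'_0)=1.\tag{4.2}$$
Choose a *root* $a_r$ and set $t_r=0$. We define $\mathcal N(\mathbf a|\mathbf b)$ as the coefficient of the product of all the other variables in $\mathsf p_{a_r}(\Psi^{t_{r-1}}_{a_{r-1}}\cdots\Psi^{t_1}_{a_1}g_0)$.

**Lemma 4.3.** *For any root, $\mathcal N(\mathbf a_\triangle|\mathbf b_\triangle)=z^{m-2}N_\triangle(q)$.*

*Proof.* The slopes of $\mathbf a_\triangle$ are non-increasing, so each direction $-a_i$ precedes or equals the previous one. By (4.1), (i), (ii) and induction, $\Psi_{\mathbf a_\triangle}(g_0)$ is an ordered product of ray factors of $B_-$, with $e^{t_iP_{a_i}}$ inserted in each direction $-a_i$. By (i), the later maps do not change the ray factor in the direction $-a_r$.

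The same description holds for $\Psi'_{\mathbf b_\triangle}(g_0')$, rotated by $180^\circ$. So (4.2) is the equation of Proposition 2.3, and the value of $\mathsf p_{a_r}$ in Definition 4.2 is $f_{-a_r}$. ∎

**Lemma 4.4.** *The numbers $\mathcal N$ satisfy the relations of Lemma 3.3. If $v$ is the root, we take $v'$ as the root on the right-hand side.*

*Proof.* Write $g=AMC$, where $A=A_{v'}(g)$ and $M$ is the product of the factors strictly between $-v'$ and $-v''$. Put $\alpha=\mathrm{Ad}(A)P_{v'}$ and $\beta=\mathrm{Ad}(A)P_{v''}$.

The vectors in $M$ are $-av'-bv''$ with $a,b\ge1$. Hence $\mathrm{Ad}(M)P_{v''}=P_{v''}+\eta$, where the directions of $\eta$ lie in $[-v',-v'')$. Since $\mathrm{Ad}(A)\eta\in\mathfrak b_-$, we have
$$\Psi^{t''}_{v''}(g)=e^{t''\beta^+}g=e^{-t''\beta^-}A\cdot e^{-t''\eta}M\cdot e^{t''P_{v''}}C .$$
In the same way $\Psi^t_v(g)=\exp(t(\mathrm{Ad}(A)P_v)^+)g$, because $v'\wedge v=1$.

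The directions of $\beta^-$ strictly precede $-v'$, since all its vectors $u$ satisfy $v'\wedge u\ge1$. Let $\eta_0$ be the part of $\eta$ in the direction $-v'$. By (ii), the map $\Psi^{t''}_{v''}$ replaces $A$ by $e^{-t''\beta^-}Ae^{-t''\eta_0}$. The coefficient of $P_{-v'}$ in $\eta_0$ is $z\,\mathsf p_v(g)$, so
$$\mathsf p_{v'}(\Psi^{t''}_{v''}g)=\mathsf p_{v'}(g)+zt''\,\mathsf p_v(g).\tag{4.3}$$

As $\eta_0$ commutes with $P_{v'}$, the map $\Psi^{t''}_{v''}$ replaces $\alpha$ by $\alpha-t''[\beta^-,\alpha]$. By (4.1), the map $\Psi^{t'}_{v'}$ replaces $\beta$ by $\beta-t'[\alpha^-,\beta]$. The two compositions therefore differ by the exponential of $t't''$ times
$$[\alpha^+,\beta^+]-[\beta^-,\alpha]^++[\alpha^-,\beta]^+=[\alpha,\beta]^+=z\,(\mathrm{Ad}(A)P_v)^+ .$$
That is,
$$\Psi^{t'}_{v'}\Psi^{t''}_{v''}=\Psi_v^{zt't''}\,\Psi^{t''}_{v''}\Psi^{t'}_{v'}.\tag{4.4}$$

If $v$ is not the root, substitute (4.4) in Definition 4.2 and take the coefficient of $t't''$. For a letter of $\mathbf b$, recall that the maps are applied in the opposite order. If $v$ is the root, then $t'=0$, so both words give the same equation (4.2), and the relation is the coefficient of $t''$ in (4.3). ∎

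**Lemma 4.5.** *For words of width one and any root, $\mathcal N=F$.*

*Proof.* Let $a_i=(1,\lambda_i)$ and $b_j=(1,\mu_j)$. For a Laurent polynomial $e=\sum e_dX^d$, put $E_\pm(e)=\sum e_dP_{(\pm1,d)}$ and $Z(e)=\sum_{d\ne0}e_dP_{(0,d)}$. Define $D$ by $DX^d=\{d\}X^d$, and let $e^>$ and $e^<$ be the parts of $e$ of positive and of negative degree. Then
$$[E_+(e),E_-(f)]=Z(D(ef)),\qquad [Z(c),E_\pm(e)]=\mp E_\pm(e\,Dc).$$

Suppose that the first ray factor of $g$ is $e^{Z(c)}$, and let $u$ be a letter of width one. By (i), $\Psi_u^t$ multiplies $g$ on the left by $\exp(t\,\mathrm{Ad}(e^{Z(c)})P_u)$. So $\Psi_{\mathbf a}(g_0)=hg_0$ and $\Psi'_{\mathbf b}(g_0')=h'g_0'$, where $h\in B_+$ and $h'\in B_-$ are products of exponentials of elements $E_+$ and $E_-$, respectively. Equation (4.2) gives $g_0=h'^{-1}$ and $g_0'=h^{-1}$.

We claim that after the first $i-1$ maps of $\Psi_{\mathbf a}$, the element lies in a coset
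$$e^{Z(c)}\,e^{-E_-(f_n)}\cdots e^{-E_-(f_1)}\,B_+,$$
with $c=c^>$ and $f_j$ divisible by $t_j'$. For $g_0$ this holds with $c=0$.

The next map inserts $\exp E_+(t_iX^{\lambda_i})$ after $e^{Z(c)}$. Move it to the right. On passing the $j$-th factor it creates $e^{-Z(D\rho_{ij})}$, where $\rho_{ij}=t_iX^{\lambda_i}f_j$. Move the positive part of each new factor to the left end and its negative part to the right end. With $\varphi_{ij}=D^2\rho_{ij}$, the result is
$$c\mapsto c-\sum_j(D\rho_{ij})^>,\qquad f_j\mapsto f_j\exp\Big(\sum_{j'<j}\varphi^>_{ij'}-\sum_{j'>j}\varphi^<_{ij'}\Big).$$
This proves the claim. It also shows that the $i$-th factor of $h$ is the exponential of
$$E_+\Big(t_iX^{\lambda_i}\exp\sum_{i'<i}\ \sum_{j'}\varphi^>_{i'j'}\Big).$$

The rotated computation for $\Psi'_{\mathbf b}$ produces quantities $\tilde\rho_{ij}$ and $\tilde\varphi_{ij}$, and it determines $h'$ and hence the initial $f_j$. Altogether,
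$$\begin{aligned}\rho_{ij}&=t_it'_jX^{\lambda_i-\mu_j}\exp\Big(\sum_{j'>j}\tilde\varphi^<_{i'j'}+\sum_{i'<i,\,j'<j}\varphi^>_{i'j'}-\sum_{i'<i,\,j'>j}\varphi^<_{i'j'}\Big),\\ \tilde\rho_{ij}&=t_it'_jX^{\lambda_i-\mu_j}\exp\Big(\sum_{i'<i}\varphi^>_{i'j'}+\sum_{i'>i,\,j'>j}\tilde\varphi^<_{i'j'}-\sum_{i'<i,\,j'>j}\tilde\varphi^>_{i'j'}\Big),\end{aligned}$$
where all sums run over pairs $(i',j')$.

This system has a unique solution, order by order. Terms with $i'=i$ or $j'=j$ are killed by $t_it_j'$. So for $\tilde\rho=\rho$ both equations become
$$\rho_{ij}=t_it'_jX^{\lambda_i-\mu_j}\exp\Big(\sum_{i'<i,\,j'<j}(D^2\rho_{i'j'})^>+\sum_{i'>i,\,j'>j}(D^2\rho_{i'j'})^<\Big),\tag{4.5}$$
and (4.5) defines the solution.

Iterating (4.5) expresses $\rho_{ij}$ as a sum over trees rooted at $(i,j)$. Their vertices are pairs in distinct rows and columns, and their edges and weights are those of Theorem 3.4.

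Finally, the vectors $(-1,d)$ do not occur in commutators of the elements $E_-$. So the value of $\mathsf p_{a_r}$ in Definition 4.2 is the constant term of $X^{\lambda_r}\sum_jf_j$. Hence $\mathcal N$ is the coefficient of the product of all the variables in the constant term of $\sum_j\rho_{rj}$. This coefficient is $F$. ∎

**Theorem 4.6.** *For all words and all roots, $\mathcal N(\mathbf a|\mathbf b)=\tau(\mathbf a|\mathbf b)$. In particular, $R_\triangle(z)=N_\triangle(q)$.*

*Proof.* In width one this is Theorem 3.4 with Lemma 4.5. The general case follows from Lemmas 3.3 and 4.4, by descending induction on the number of letters. The last assertion follows from (2.1) and Lemma 4.3. ∎

**Example 4.7.** Consider the hexagon with normals $\pm(1,1),\pm(1,0),\pm(1,-1)$, so that $\lambda=(1,0,-1)$ and $\mu=(-1,0,1)$. The identity permutation contributes one tree, of weight $\{2\}^4$. Each simple transposition contributes one tree, of weight $z^4$. Thus
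$$R_\triangle(z)=z^4+8z^2+18=q^2+4q+8+4q^{-1}+q^{-2}.$$

## 5. Relation with spectral curves

Let $\zeta,\omega$ be the coordinates on the torus, and write $v_i=(n_i,d_i)$. The $i$-th boundary point is specified by the value $\alpha_i$ of $\omega^{n_i}\zeta^{-d_i}$. By Weil reciprocity, the boundary points of a curve satisfy $\prod\alpha_i=\epsilon_\triangle$, for a sign depending only on $\triangle$.

We call $\alpha$ *generic* if:

- $\prod\alpha_i=\epsilon_\triangle$;
- $\alpha_i\ne\alpha_j$ whenever $v_i=v_j$ and $i\neq j$;
- $\prod_{i\in I}\alpha_i\neq\pm1$ for every proper nonempty subset $I$ with $\sum_{i\in I}v_i=0$.

The curves with generic boundary points are geometrically integral. The variety $\mathcal M_\triangle$ parametrises rank one torsion-free sheaves on them with fixed Euler characteristic.

**Theorem 5.1.** *For generic $\alpha$ in a finite field $\mathbb F$ with $q$ elements, $|\mathcal M_\triangle(\mathbb F)|=q^{g_\triangle}N_\triangle(q)$. For generic complex $\alpha$, this polynomial is the $E$-polynomial of $\mathcal M_\triangle$.*

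The proof is a coherent counterpart of the ruling decomposition of [GHZ]. We use the geodesic front of $\triangle$, with $n$ strands of each type.

A function $\nu$ on a vector space over $\mathbb F((\zeta))$ is *split* by a basis $(e_a)$ if $\nu(\sum c_ae_a)=\min_a(\operatorname{ord}c_a+\nu(e_a))$. A *spectral module* is a free $\mathbb F[\zeta^{\pm1}]$-module $V$ of rank $n$, with an automorphism $\omega$ and functions $\nu_x$ on $V\otimes\mathbb F((\zeta))$ and $\nu'_x$ on $V\otimes\mathbb F((\zeta^{-1}))$ for $x\in\mathbb R$. These must satisfy three conditions.

- Locally in $x$, a single basis splits all the $\nu_x$, and its values are lifts of the $n$ A-strands. The same holds for $\nu'_x$ and the negatives of the B-strands.
- We have $\nu_{x+1}(e)=\nu_x(\omega e)$, and likewise for $\nu'$.
- The graded pieces form a constant line along each lifted strand. On the lines of the $i$-th curve, $\omega^{n_i}\zeta^{-d_i}$ acts by $\alpha_i$.

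**Lemma 5.2.** *Spectral modules are equivalent to rank one torsion-free sheaves on the curves with boundary points $\alpha$.*

*Proof.* Given a sheaf, let $V$ be its module of sections over the torus. Then $V\otimes\mathbb F((\zeta))$ is a sum of lines over the local fields of the boundary points with $n_i>0$. Put $\nu_x=\min_i(\operatorname{ord}_i+xd_i+\theta_i)/n_i$, where $\theta_i$ records the position of the $i$-th geodesic. Define $\nu'_x$ similarly.

Conversely, take a spectral module. Decompose $V\otimes\mathbb F((\zeta))$ into summands $V^\gamma$ according to the valuations $\gamma$ of the eigenvalues of $\omega$. For nonzero $e\in V^\gamma$, the function $x\mapsto\nu_x(e)$ is concave and has asymptotic slope $\gamma$ in both directions. So it is affine.

If $\gamma=d_i/n_i$, it follows that $\omega^{n_i}\zeta^{-d_i}$ preserves $\nu_x$ on $V^\gamma$. It acts on the graded lines by the distinct scalars attached to the curves of slope $\gamma$. Hensel's lemma splits $V^\gamma$ into summands $V^i$ on which $\nu_x$ takes values only in the $i$-th curve. For generic $x$ these values are distinct, so $\nu_x$ is the minimum of its restrictions and $\dim V^i=n_i$.

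Thus $V^i$ is a line over the totally ramified field generated by $\omega$, and the restriction of $\nu_x$ amounts to a lattice in it. The same holds at infinity. The characteristic polynomial of $\omega$ therefore defines a curve with Newton polygon $\triangle$ and boundary points $\alpha$, and the lattices extend $V$ to a sheaf on it. The two constructions are mutually inverse. ∎

*Proof of Theorem 5.1.* By the Birkhoff decomposition, for generic $x$ some basis of $V$ splits both $\nu_x$ and $\nu'_x$. The resulting pairing classifies $(V,\nu_x,\nu'_x)$, and fixing its degree amounts to fixing the Euler characteristic. The finite automorphism group of this triple surjects onto $(\mathbb F^*)^n$, scaling the two graded lines of each eye by the same factor.

A spectral module consists of such a triple at $x=0$, a continuation across each crossing in $[0,1]$, and an isomorphism $\omega$ from the final triple to the initial one.

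At an A-crossing, let $e$ and $e'$ be the basis vectors on the lower and the upper strand. The continuations are given by the local bases $(e+ce',e')$ with $c\in\mathbb F$.

- If the pairing reverses the order of the two strands, this basis still splits $\nu'$, and all $q$ continuations pass. Call such a crossing a *return*.
- If the pairing preserves the order, then $c=0$ passes. For $c\ne0$, the basis $(e,e'+c^{-1}e)$ splits both functions, and we get a switch. The graded lines of the two strands acquire the factors $c$ and $-c^{-1}$.

The B-crossings are symmetric. So every spectral module determines a ruling $\rho$.

Consider the graph whose vertices are the curves, with an edge for each switch and for each eye over $x=0$. Attach to the edges the parameters $c$ and the $n$ scalars induced by $\omega$. Up to fixed signs, the monodromies $\alpha_i$ are the image of these parameters under the boundary map of the graph. Genericity therefore excludes disconnected rulings.

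For a connected ruling, the monodromies are equidistributed on a set $\{\prod\alpha_i=\pm1\}$. The sign is $\epsilon_\triangle$, as one sees by applying Lemma 5.2 over a large field of odd characteristic. If $\rho$ has $r$ returns, its spectral modules thus have groupoid cardinality
$$q^r(q-1)^{\mathrm{sw}(\rho)-(m-1)}.$$

The number of crossings is $2\,\mathrm{Area}(\triangle)=2g_\triangle+m-2$. Returns lower the length of the pairing by one and the other passes raise it by one, so they are equal in number. Hence $r=g_\triangle-\mathrm{genus}(\rho)$. Since the automorphisms of our sheaves are scalars, Theorem 4.6 gives
$$|\mathcal M_\triangle(\mathbb F)|=\sum_\rho q^{\,g_\triangle-\mathrm{genus}(\rho)}(q-1)^{2\,\mathrm{genus}(\rho)}=q^{g_\triangle}R_\triangle(z)=q^{g_\triangle}N_\triangle(q).$$

For complex $\alpha$, spread out over a finitely generated ring over which $\alpha$ remains generic. By Katz's theorem [K], a complex variety with a spreading out of polynomial count has the counting polynomial as its $E$-polynomial. ∎
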